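\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\GS}{\mathsf{GS}}
\newcommand{\MO}{\mathsf{MO}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Uemb}{\U_{\mathrm{emb}}}
\newcommand{\Uo}{\U_{\mathrm{open}}}
\newcommand{\Ucl}{\U_{\mathrm{cl}}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\Wh}{\mathsf{W}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\Ar}{\mathsf{A}}
\newcommand{\BB}{\mathbf{B}^{\S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
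\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\nul}{\mathbf{0}}
\newcommand{\stick}{(\shortmid)}
\newcommand{\lp}{{\bigcirc}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\psh}{\mathsf{psh}}
\newcommand{\Gr}[1]{{#1}\text{-}\mathsf{Gr}}
\newcommand{\act}{\rightsquigarrow}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\Tr}{Tr}

\title{The exceptional loop and a nerve theorem for modular $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raynor constructed a monad for modular operads on graphical species of sets, and proved a nerve theorem for the full subcategory $\Xi$ of free modular operads on graphs. This paper extends both results from sets to $n$-types, for all $n\leq\infty$. The monad is computed in every presentable $\infty$-category with universal colimits: contracted units are governed by an exceptional loop with symmetry group $O(2)$. The graphical category becomes an explicit $(3,1)$-category with homotopy category $\Xi$, and there is no dense full subcategory of lower categorical dimension. The monad is cartesian precisely when $n\geq2$, and its minimal category of arities is determined for every $n$. In particular, the monad on sets does have arities in connected graphs.
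\end{abstract}

\maketitle

\section*{Introduction}

Modular operads \cite{GK98} describe operations that may be glued along any connected graph. Two operations can be multiplied along a pair of dually coloured ports, and two such ports of a single operation can be contracted. If the multiplication has units, then these can be contracted too. The result, informally a circle without vertices, is not described by a Feynman graph. This is the \emph{problem of loops}.

Building on a proposal of Joyal and Kock \cite{JK11}, Raynor \cite{Ray21} solved this problem for sets. She proved that the category $\MO$ of modular operads is monadic over the category $\GS$ of graphical species, for a composite monad $\DD\TT$. She also proved that the full subcategory $\Xi\subset\MO$ of free modular operads on graphs is dense, and that nerves are characterised by a Segal condition.

Much of the interest in such results comes from homotopy theory. Following Hackney, Robertson and Yau \cite{HRY20a}, a \emph{modular $\infty$-operad} is a Segal presheaf of spaces on a certain non-full subcategory $\U\subset\Xi$. These objects are used, for instance, in Grothendieck--Teichm\"uller theory \cite{BR26}. Their definition does not say what the free objects are, or what the morphisms between free objects are. The aim of this work is to answer these two questions, and so to obtain Raynor's theorems at every homotopical level.

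Let $\MO(\XX)$ and $\GS(\XX)$ denote modular operads and graphical species in an $\infty$-category $\XX$. When $\XX$ is the $\infty$-category of $n$-types, $0\leq n\leq\infty$, write $\MO_n$ and $\GS_n$. For a finite set $X$, let $\Gr X$ be the groupoid of connected graphs with boundary $X$.

\begin{thm}[Monad existence, Theorem \ref{thm: monad}]\label{intro: monad}
Let $\XX$ be a presentable $\infty$-category with universal colimits. Then $\MO(\XX)$ is monadic over $\GS(\XX)$. The monad $\OO$ preserves the palette $S_\S$ of a graphical species $S$, and
\[
\OO S_X\simeq\colim_{\G\in\Gr X}S(\G)\quad(X\neq\emptyset),\qquad
\OO S_\nul\simeq\colim_{\G\in\Gr\nul}S(\G)\ \amalg\ S(\lp)_{hO(2)}.
\]
Here $S(\lp)$ is the free loop object of $S_\S$, with the $O(2)$-action coinduced from the involution on $S_\S$.
\end{thm}

Let $\Xi_n\subset\MO_n$ be the full subcategory of free objects on graphs, and let $\C_\nul$ be the isolated vertex.

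\begin{thm}[Nerve, Theorem \ref{thm: nerve}]\label{intro: nerve}
For $0\leq n\leq\infty$, the nerve of $\Xi_n\subset\MO_n$ is fully faithful, and its essential image consists of the Segal presheaves of $n$-types. The mapping spaces of $\Xi_n$ are the $n$-truncations of
\[
\Xi_\infty(\G,\HH)\simeq\Xi(\G,\HH)\quad(\G\not\cong\C_\nul),\qquad
\Xi_\infty(\C_\nul,\HH)\simeq\coprod_{[\G\to\HH]}B\Deck(\G/\HH)\ \amalg\coprod_{\widetilde E(\HH)}BS^1.
\]
The first coproduct is over the coverings of $\HH$ by finite connected graphs without ports, and the second is over the unoriented edges of $\HH$.
\end{thm}

So $\Xi_0=\Xi$, and the case $n=0$ is Raynor's nerve theorem. The categories $\Xi_n$ are constant from $n=2$ onwards. Their higher homotopy cannot be avoided by any other choice of objects:

\begin{thm}[Theorem \ref{thm: optimal}]\label{intro: optimal}
For $1\leq n\leq\infty$, every dense full subcategory of $\MO_n$ has a mapping space with non-trivial $\pi_{\min(n,2)}$.
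\end{thm}

The formula of Theorem \ref{intro: monad} also settles the formal properties of the monad $\OO_n$ on $\GS_n$.

\begin{thm}[Theorems \ref{thm: cartesian} and \ref{thm: arities}, Proposition \ref{prop: DT}]\label{intro: arities}
Let $0\leq n\leq\infty$.
\begin{enumerate}[\upshape(a)]
\item The monad $\OO_n$ is cartesian if and only if $n\geq2$. In that case it preserves all weakly contractible limits.
\item It has arities in the connected graphs together with the $n$-truncation of $\lp$. Up to retracts, this is the smallest category of arities that contains the corollas. The connected graphs alone provide arities if and only if $n=0$.
\item It is the composite of two submonads $\DD$ and $\TT$ that extend those of \cite{Ray21}.
\end{enumerate}
\end{thm}

Part (b) strengthens the nerve theorem even for sets. It is stated in \cite{Ray21} that $\DD\TT$ does not have arities, and the proof there passes to pointed graphical species for this reason. Remark \ref{rmk: discrepancy} explains the discrepancy.

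Let me indicate how this relates to other work. The nerve theorem for $\U$ in sets is proved in \cite{HRY20b}, and is used here to identify $\MO_0$ with $\MO$. The monad of \cite{HRY20b} involves a nodeless loop whose automorphism group has order two. This group is $\pi_0O(2)$. Raynor \cite{Ray24} extended her monad to graphical species in ordinary categories with suitable limits and colimits. Chu and Haugseng \cite{CH21} compute free Segal objects for \emph{extendable} algebraic patterns, and Lemma \ref{lem: K} follows their method. Extendability fails for $\U$, exactly at the wheel graphs, so the main task is to compute the correction. This uses the relation between the dihedral category and $O(2)$, which is classical \cite{FL91}. That contracted units should carry a circle action is familiar from the cobordism hypothesis \cite{Lur09b}. Steinebrunner's notes \cite{Ste25} develop modular $\infty$-operads on the basis of unfinished joint work with Barkan, and Theorem \ref{intro: monad} may overlap with that work. Finally, the density assertion in Theorem \ref{intro: nerve} is formal, by an argument from the theory of nervous monads \cite{BG19,HM21}. The substance of that theorem is the description of $\Xi_n$.

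Enrichment in non-cartesian monoidal $\infty$-categories is not treated here, and no Rezk completeness condition is imposed.

\subsection*{Overview and key points}
Sections \ref{sec: definitions} and \ref{sec: abstract} contain definitions and the formal parts of the argument. Section \ref{sec: substitution} shows that graph substitution computes free objects everywhere except at the wheels and at $\C_\nul$. Section \ref{sec: loops} computes the missing term. The monad is studied in Section \ref{sec: monad}, and the nerve in Section \ref{sec: nerve}.

The key point is that the exceptional loop should be formed as a \emph{homotopy} colimit. It is then a graphical species with a circle of colours. Its $0$-truncation is the stick graph, which is why contracted units in sets are described by a morphism from $\C_\nul$ to the stick.

\section{Definitions and examples}\label{sec: definitions}

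This section fixes terminology, and records the facts about $\U$ that will be needed.

Limits, colimits and Kan extensions are meant in the sense of $\infty$-categories \cite{Lur09}. The $\infty$-category of spaces is $\Spc=\Spc_\infty$, and $t_n\colon\Spc\to\Spc_n$ is the reflection onto $n$-types. Write $\psh(\mathsf C)$ for presheaves of spaces on $\mathsf C$, and $|\mathsf C|$ for its classifying space. The limit of a presheaf on $\mathsf C$ is denoted by $\lim_{\mathsf C}$. It is unchanged by restriction along a final functor, and right adjoints are final.

\subsection{Graphs and graphical species}
A \emph{graph} $\G$ will always be a connected Feynman graph \cite{JK11,Ray21}. It is a diagram $E\hookleftarrow H\to V$ of finite sets of edges, half-edges and vertices, with a free involution $\tau$ on $E$. The set of $\tau$-orbits is $\widetilde E$. Elements of $E\setminus H$ are \emph{ports}, and $\widetilde{E_\bullet}\subset\widetilde E$ is the set of \emph{inner} orbits, which contain no port. A graph is \emph{open} if it has a port, and \emph{closed} otherwise. A morphism is \emph{\'etale} if it is bijective on the half-edges at each vertex, and is an \emph{embedding} if it is also injective on vertices.

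The \emph{stick} $\stick$ has two edges and no vertices. Its automorphism group $\{id,\tau\}$ is identified with $O(1)$. The \emph{corolla} $\C_X$ has one vertex, no inner orbits, and ports $X$. A graph whose vertices are all bivalent is a \emph{line} $\LL^k$ with $k\geq0$ vertices or a \emph{wheel} $\W^m$ with $m\geq1$ vertices. An \'etale morphism with closed domain is a finite covering of closed graphs. See \cite[Section~4]{Ray21} for these facts.

Let $\BB$ be the category of sticks, corollas and \'etale morphisms. A \emph{graphical species} in $\XX$ is a functor $S\colon(\BB)^\op\to\XX$. Its value at $\C_X$ is $S_X$. Its value $S_\S$ at the stick is an $O(1)$-object, called the \emph{palette}. Graphs and \'etale morphisms form a full subcategory of $\GS=\GS_0\subset\GS_\infty$.

The category $\el(\G)=\BB/\G$ is equivalent to a category with one object for each vertex and each $\tau$-orbit, and one non-identity morphism for each half-edge. Put $S(\G)=\lim_{\el(\G)}S$, so $S(\G)\simeq\Map(\G,S)$ when $\XX=\Spc$. If $\G$ has a vertex, and $\C_v$ denotes the corolla at $v$, then
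\begin{equation}\label{eq: pullback}
S(\G)\simeq\Big(\prod_{v\in V}S(\C_v)\Big)\times_{(S_\S\times S_\S)^{\widetilde{E_\bullet}}}S_\S^{\widetilde{E_\bullet}}.
\end{equation}

\begin{defn}
The \emph{exceptional loop} $\lp\in\GS_\infty$ has $\lp_X=\emptyset$ for all $X$. Its palette is $O(2)$, on which $O(1)$ acts by left multiplication by a reflection. The group $O(2)$ acts on $\lp$ by right multiplication. For $S\in\GS(\XX)$, let $S(\lp)$ be the coinduction of $S_\S$ from $O(1)$ to $O(2)$.
\end{defn}

The underlying object of $S(\lp)$ is $S_\S^{S^1}$, and $S(\lp)\simeq\Map(\lp,S)$ when $\XX=\Spc$. Note that $\lp$ is $1$-truncated, and that $t_0\lp\cong\stick$.

\subsection{Modular $\infty$-operads}
The objects of $\U$ are graphs. By \cite[Definition~1.31]{HRY20a}, a morphism $\G\to\G'$ consists of a $\tau$-equivariant map on edges and, for each vertex $v$ of $\G$, an isomorphism class of embeddings $\HH_v\emb\G'$. The edge map must carry the ports of $\C_v$ bijectively to those of $\HH_v$, and the $\HH_v$ must have disjoint vertex sets in $\G'$. If $\G$ is closed, then the $\HH_v$ may not all be sticks.

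A morphism is \emph{active}, written $\G\act\G'$, if it restricts to a bijection on ports. Let $\Act(\G)$ be the groupoid of active morphisms out of $\G$. The following facts come from \cite[Sections~1 and 2]{HRY20a}; see also \cite[Section~2]{Hac24}.
\begin{enumerate}[(U1)]
\item Active morphisms and the subcategory $\Uemb$ of embeddings form an orthogonal factorisation system on $\U$.
\item Active morphisms are graph substitutions. Precisely, $\Act\stick$ is contractible and $\Act(\C_X)\simeq\Gr X$. Given $\G\act\G'$, factorise each composite $\C\to\G\act\G'$, for $\C\in\el(\G)$, as $\C\act\HH_\C\emb\G'$. Then $\G'$ is the colimit of the $\HH_\C$ in $\GS_0$. The resulting functor $\Act(\G)\to\prod_v\Act(\C_v)$ is fully faithful. It is an equivalence unless $\G$ is a wheel, when it misses exactly the family consisting of sticks.
\item An embedding with closed domain is an isomorphism.
\end{enumerate}
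It follows that every morphism with closed domain is active. There is exactly one morphism from $\C_\nul$ to each closed graph, and none to an open graph. Every morphism with codomain $\C_\nul$ is invertible.

\begin{defn}
A presheaf $P\colon\U^\op\to\XX$ is \emph{Segal} if $P(\G)$ is the limit of $P$ over $\el(\G)$ for every graph $\G$. The Segal presheaves form the $\infty$-category $\MO(\XX)$ of \emph{modular operads in $\XX$}. Restriction to $\BB$ is denoted by $R\colon\MO(\XX)\to\GS(\XX)$.
\end{defn}

By \cite[Theorem~3.6]{HRY20b}, $\MO_0$ is equivalent, over $\GS$, to the category $\MO$ of modular operads.

\begin{ex}\label{ex: colourless}
Call $K\in\MO_n$ \emph{colourless} if $K_\S=\emptyset$. Then $K(\G)=\emptyset$ for all $\G\not\cong\C_\nul$, so $K$ is just an $n$-type $K_\nul$, and $\Map(K,P)\simeq\Map(K_\nul,P_\nul)$ for all $P$.
\end{ex}

\section{Abstract nerve theorems}\label{sec: abstract}

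The two results of this section need no combinatorics. The first is an instance of a general fact about Segal objects \cite[Section~8]{CH21}.

\begin{lem}\label{lem: monadic}
If $\XX$ is presentable, then $R$ has a left adjoint $F$ and is monadic.
\end{lem}
\begin{proof}
The Segal presheaves are the local objects for a set of morphisms, so $F$ exists. A presheaf $P$ is Segal if and only if $P|_{\Uemb}$ is the right Kan extension of $P|_{\BB}$. Hence $R$ is conservative. If $P_\bullet$ is an $R$-split simplicial object, then $P_\bullet|_{\Uemb}$ is split, and its colimit is the right Kan extension of $\colim RP_\bullet$. So the objectwise colimit of $P_\bullet$ is Segal, and is preserved by $R$. Now apply \cite[Theorem~4.7.3.5]{Lur17}.
\end{proof}

Write $\OO=RF$, and use the notation $F_n$ and $\OO_n$ when $\XX=\Spc_n$. For $P\in\MO_n$, the Segal condition gives $\Map(F_n\G,P)\simeq P(\G)$. So $F_n\G$ is the reflection into $\MO_n$ of the presheaf represented by $\G$. This defines an essentially surjective functor $u\colon\U\to\Xi_n$. A presheaf $Q$ on $\Xi_n$ is \emph{Segal} if $u^*Q$ is.

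\begin{lem}\label{lem: formal nerve}
The nerve $N\colon\MO_n\to\Fun(\Xi_n^\op,\Spc_n)$ is an equivalence onto the Segal presheaves, with inverse $u^*$.
\end{lem}
\begin{proof}
We have $u^*NP\simeq P$. For $A\in\Xi_n$, the presheaf $NA$ is representable, and
\[
\Map(A,P)\longrightarrow\Map(NA,NP)\longrightarrow\Map(u^*NA,u^*NP)\simeq\Map(A,P)
\]
is the identity. The first map is an equivalence by the Yoneda lemma. The second is the value at $A$ of the unit $NP\to u_*u^*NP$, which is therefore an equivalence. So $u_*P\simeq NP$ and, by a triangle identity, the counit $u^*u_*P\to P$ is an equivalence for all $P\in\MO_n$.

Let $Q$ be Segal. The image under $u^*$ of the unit $Q\to u_*u^*Q$ is a section of the counit at $u^*Q$, so it is an equivalence. Since $u$ is essentially surjective, $u^*$ is conservative, and the unit is an equivalence too.
\end{proof}

\begin{defn}
A small dense full subcategory $\Ar\subset\GS_n$ \emph{provides arities} for $\OO_n$ if, for each $A\in\Ar$, the functor $\Map(A,\OO_n-)\colon\GS_n\to\Spc_n$ is the left Kan extension of its restriction to $\Ar$.
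\end{defn}

For $n=0$, this is the definition of \cite{Web07,BMW12}.

\section{Graph substitution and open graphs}\label{sec: substitution}

This section describes a first approximation to the free modular $\infty$-operad on $S\in\GS_\infty$, and shows how to correct it away from $\C_\nul$.

\subsection{Substitution as a homotopy colimit}

\begin{lem}\label{lem: hocolim}
For every $\G\act\G'$, the colimit in {\upshape(U2)} is also a colimit in $\GS_\infty$. So $S(\G')\simeq\lim_{\C\in\el(\G)}S(\HH_\C)$.
\end{lem}
\begin{proof}
We may assume that $\G$ has a vertex, and must show that the colimit in $\GS_\infty$ is discrete. At a finite set $X$, sticks have no elements, so the colimit is the set $\coprod_v(\HH_v)_X$.

At $\S$, the colimit is a one-dimensional complex. It is obtained from $\coprod_vE(\HH_v)$ by attaching a segment for each inner edge of $\G$. The $\tau$-orbits of distinct ports of $\HH_v$ are disjoint unless $\HH_v$ is a stick. So each point has valency at most two, and valency two occurs only in a stick. If some component were a circle, it would give a cycle of bivalent vertices $v$ of $\G$ for which $\HH_v$ is a stick. Since $\G$ is connected, it would then be a wheel with every $\HH_v$ a stick, which is excluded. Hence all components are contractible.
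\end{proof}

Let $KS\in\psh(\U)$ be the left Kan extension of the presheaf $\G\mapsto S(\G)$ along $j\colon\Uemb\to\U$. If $P$ is Segal, then $j^*P$ is right Kan extended from $\BB$, and so
\begin{equation}\label{eq: K universal}
\Map(KS,P)\simeq\Map(S,RP).
\end{equation}

\begin{lem}\label{lem: K}
There is an equivalence $KS(\G)\simeq\colim_{(\G\act\G')\in\Act(\G)}S(\G')$, natural in $S$. The Segal map $KS(\G)\to\lim_{\el(\G)}KS$ is an equivalence unless $\G$ is a wheel. For a wheel, it is the inclusion of the components that do not lie over the family of sticks in $\prod_v\Act(\C_v)$.
\end{lem}
\begin{proof}
The space $KS(\G)$ is a colimit over $(\G/j)^\op$. By (U1), the inclusion $\Act(\G)\to\G/j$ has a right adjoint, so its opposite is final. This gives the formula.

In particular, if $1$ is the terminal graphical species, then $K1(\G)\simeq\Act(\G)$, and the fibre of $KS(\G)\to K1(\G)$ over $\G\act\G'$ is $S(\G')$. The Segal map of $KS$ lies over that of $K1$, which is the functor $\Act(\G)\to\prod_v\Act(\C_v)$ of (U2). On fibres it is the equivalence of Lemma \ref{lem: hocolim}. The result follows from (U2).
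\end{proof}

\subsection{Extension from open graphs}
Let $\U_+\subset\U$ be the full subcategory of graphs not isomorphic to $\C_\nul$. Let $\Uo$ and $\Ucl$ be the full subcategories of open and of closed graphs in $\U_+$, and let $i\colon\Uo\to\U_+$ be the inclusion. For $\G\in\U_+$, all objects of $\el(\G)$ are open. So the Segal condition makes sense on both $\U_+$ and $\Uo$.

\begin{lem}\label{lem: open}
If $Q$ is a Segal presheaf on $\Uo$, then $i_*Q(\G)\to\lim_{\el(\G)}Q$ is an equivalence for all $\G\in\U_+$. Hence $i_*Q$ is Segal, and $P\simeq i_*i^*P$ for every Segal presheaf $P$ on $\U_+$.
\end{lem}
\begin{proof}
By definition, $i_*Q(\G)=\lim_{\Uo/\G}Q$. Let $\mathsf E\subset\Uo/\G$ be the full subcategory of embeddings. By (U1), and because active morphisms preserve ports, this inclusion has a left adjoint. So the limit may be computed on $\mathsf E$.

All morphisms of $\mathsf E$ are embeddings. Therefore $\el(\G)$ is a full subcategory of $\mathsf E$, and its slice over $\HH\emb\G$ is $\el(\HH)$. The Segal condition says that $Q|_{\mathsf E}$ is right Kan extended from $\el(\G)$, so the two limits agree.
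\end{proof}

By Lemma \ref{lem: K}, the restriction of $KS$ to $\Uo$ is Segal. Let $K^+S$ be its right Kan extension to $\U_+$. By Lemma \ref{lem: open}, $K^+S$ is Segal, and the value at $\G$ of the unit $KS|_{\U_+}\to K^+S$ is the Segal map of $KS$. This unit is an equivalence on $\Uo$. So, for every Segal presheaf $P$ on $\U_+$,
\begin{equation}\label{eq: K plus}
\Map(K^+S,P)\simeq\Map(KS|_{\U_+},P).
\end{equation}

\section{The problem of loops}\label{sec: loops}

In passing from $KS$ to $K^+S$, we have added wheels whose vertices are all decorated by units. The goal of this section is to compute what they contribute in arity $\nul$.

For a presheaf $Q$ on $\Ucl$, or on a larger subcategory of $\U$, put
\[
\Tr Q=\colim_{\G\in\Ucl^\op}Q(\G).
\]
By (U3), $\Ucl$ is the category of objects of $\U_+$ under $\C_\nul$. So, if $k\colon\U_+\to\U$ is the inclusion, then $k_!Q(\C_\nul)\simeq\Tr Q$.

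Let $S^\S\subset S$ be the graphical species with palette $S_\S$ and $S^\S_X=\emptyset$ for all $X$. Let $\Lambda S$ be the restriction of $K^+(S^\S)$ to $\Ucl$.

\begin{lem}\label{lem: split}
The natural map $KS|_{\Ucl}\amalg\Lambda S\to K^+S|_{\Ucl}$ is an equivalence, and $\Lambda S(\G)$ is empty unless $\G$ is a wheel.
\end{lem}
\begin{proof}
The space $S^\S(\HH)$ is empty whenever $\HH$ has a vertex. So $K(S^\S)(\C_v)$ is the part of $KS(\C_v)$ that lies over the stick. Hence $\Lambda S(\G)$ is the part of $\lim_{\el(\G)}KS$ that lies over the family of sticks. Such a family exists only if all vertices of $\G$ are bivalent. Now apply Lemma \ref{lem: K}.
\end{proof}

Let $\Lin$ and $\Wh$ be the full subcategories of $\U$ on the lines and on the wheels. A graph embedded in a wheel $\W$ is a line or $\W$ itself. So a graph in $\U_+$ that maps to $\W$ has only bivalent vertices. In particular, $\Uo/\W=\Lin/\W$.

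A morphism $\LL^k\to\W^m$ is given by an edge of $\W^m$, followed by $k$ consecutive paths, possibly empty, of total length at most $m$. A morphism $\W^{k+1}\to\W^m$ is given by an edge followed by $k+1$ consecutive paths of total length exactly $m$. Let $c\LL$ be the wheel obtained by joining the ports of a line $\LL$ to a new bivalent vertex. Since the last path is determined by the others, the embedding $\LL\emb c\LL$ induces bijections
\[
\U(c\LL,\W)\cong\U(\LL,\W)
\]
for all wheels $\W$. This defines a functor $c\colon\Lin\to\Wh$ with $c/\W\cong\Lin/\W$, naturally in $\W$.

Deleting all vertices is left adjoint to the inclusion of the sticks in $\Lin$. Hence $|\Lin|\simeq BO(1)$. The active morphisms from a line $\LL$ to sticks form a contractible groupoid. So, by Lemma \ref{lem: K}, each $\stick\to\LL$ induces an equivalence $K(S^\S)(\LL)\to S_\S$. By two-out-of-three, $K(S^\S)|_\Lin$ inverts all morphisms. It is the local system $S_\S$ on $|\Lin|$, and
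\begin{equation}\label{eq: Lambda}
\Lambda S(\W)\simeq\lim_{c/\W}S_\S,\quad\text{naturally in }\W\in\Wh.
\end{equation}

The category $\Wh$ is the dihedral category, whose classifying space is well known \cite{FL91}. We need the following relative statement.

\begin{lem}\label{lem: dihedral}
The homotopy fibre of $|c|\colon|\Lin|\to|\Wh|$ at $\W$ is $|c/\W|$. The map $|c|$ is equivalent to the standard map $p\colon BO(1)\to BO(2)$.
\end{lem}
\begin{proof}
Take $S_\S$ to be any space $Y$ with trivial involution. By (\ref{eq: Lambda}) and Lemma \ref{lem: open}, restriction $\Map(|\Lin/\W|,Y)\to\Map(|\el(\W)|,Y)$ is an equivalence. So $|\Lin/\W|\simeq|\el(\W)|\simeq S^1$.

I claim that every morphism of $\Wh$ induces an equivalence of these circles. Every wheel receives a morphism from $\W^1$, so it is enough to consider $f\colon\W^1\to\W^m$. The composite of $f$ with $\LL^1\emb\W^1$ factors as $\LL^1\act\LL^m\emb\W^m$. A generator of $\pi_1|\Lin/\W^1|$ is the image of the path in $\el(\LL^1)$ from one end to the other. In the contractible space $|\Lin/\LL^m|$, this path is homotopic, relative to its endpoints, to the end-to-end path in $\el(\LL^m)$. The latter maps to a generator of $\pi_1|\el(\W^m)|$. This proves the claim.

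Quillen's Theorem~B \cite{Qui73} now gives the first statement. Since $O(2)$ is equivalent to the space of self-equivalences of $S^1=O(2)/O(1)$, the map $p$ is the universal fibration with fibre $S^1$. So $|c|$ is the pullback of $p$ along a map $\chi\colon|\Wh|\to BO(2)$.

The induced map $|\Lin|\to BO(1)$ of total spaces sends $\tau\in\Aut\stick$ to the degree of its action on the fibre at $c\stick=\W^1$. The automorphism $c\tau$ exchanges the two half-edges of $\W^1$, so this degree is $-1$. Hence the map of total spaces is an equivalence. It has the same homotopy fibre as $\chi$, so $\chi$ is an equivalence too.
\end{proof}

\begin{prop}\label{prop: loop}
The presheaf $\Lambda S|_\Wh$ is the local system $S(\lp)$ on $|\Wh|\simeq BO(2)$. Hence $\Tr\Lambda S\simeq S(\lp)_{hO(2)}$, naturally in $S$.
\end{prop}
\begin{proof}
By (\ref{eq: Lambda}) and Lemma \ref{lem: dihedral}, $\Lambda S|_\Wh$ is obtained by taking the limit of $S_\S$ over the homotopy fibres of $p$. So it is the local system $p_*S_\S=S(\lp)$. Since $\Lambda S$ is empty outside $\Wh$, its colimit may be computed on $\Wh$.
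\end{proof}

\section{The monad for modular $\infty$-operads}\label{sec: monad}

We can now describe the free objects, and deduce Theorems \ref{intro: monad} and \ref{intro: arities}.

\subsection{Free modular operads}

\begin{prop}\label{prop: free}
For each graph $\G$, there is an equivalence, natural in $S\in\GS_\infty$,
\begin{equation}\label{eq: free}
FS(\G)\simeq\colim_{(\G\act\G')\in\Act(\G)}S(\G')\ \amalg\
\begin{cases}
S(\lp)&\text{if $\G$ is a wheel,}\\
S(\lp)_{hO(2)}&\text{if }\G\cong\C_\nul,\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}
The map $\Tr FS\to FS_\nul$ is the inclusion of the complement of the summand $S_\nul$.
\end{prop}
\begin{proof}
Let $P$ be the pushout in $\psh(\U)$ of
\[
KS\longleftarrow k_!k^*KS\longrightarrow k_!K^+S.
\]
Then $k^*P\simeq K^+S$. The Segal condition at $\C_\nul$ is vacuous, so $P$ is Segal. By (\ref{eq: K plus}), the right-hand arrow becomes an equivalence after mapping into any Segal presheaf. Hence so does $KS\to P$, and $P\simeq FS$ by (\ref{eq: K universal}).

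For $\G\in\U_+$, the formula follows from Lemmas \ref{lem: K} and \ref{lem: split} and Proposition \ref{prop: loop}. At $\C_\nul$, the same results give
\[
P(\C_\nul)\simeq KS(\C_\nul)\amalg_{\Tr KS}(\Tr KS\amalg\Tr\Lambda S)\simeq KS(\C_\nul)\amalg S(\lp)_{hO(2)}.
\]

By (U3) and Lemma \ref{lem: K}, $KS|_{\Ucl}$ is the left Kan extension of $\G\mapsto S(\G)$ from the maximal subgroupoid of $\Ucl$. So $\Tr KS$ is the colimit of $S(\G)$ over this groupoid, which is $\Gr\nul$ with the component of $\C_\nul$ removed. The last statement follows.
\end{proof}

\begin{thm}\label{thm: monad}
Let $\XX$ be presentable with universal colimits. Then $R\colon\MO(\XX)\to\GS(\XX)$ is monadic, and its left adjoint is given by {\upshape(\ref{eq: free})}, with colimits formed in $\XX$. In particular, $F_nS\simeq t_nFS$ for $S\in\GS_n$.
\end{thm}
\begin{proof}
Monadicity is Lemma \ref{lem: monadic}. For $\XX=\psh(\mathsf C)$, the formula holds objectwise on $\mathsf C$. In general, there is a reflection $L\colon\psh(\mathsf C)\to\XX$ onto a full subcategory that contains the representables.

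Let $Y\to Z\leftarrow Y'$ be presheaves with $Z\in\XX$. Write $Y$ and $Y'$ as colimits of representables $y$ and $y'$. Then $Y\times_ZY'$ is the colimit of the objects $y\times_Zy'$, which lie in $\XX$. Since colimits in $\XX$ are universal,
\[
L(Y\times_ZY')\simeq LY\times_ZLY'.
\]
Taking $Z$ to be terminal shows that $L$ also preserves finite products.

Now let $S\in\GS(\XX)$, and form $FS$ in $\psh(\mathsf C)$. Its palette is $S_\S$, which lies in $\XX$. So $L$ preserves the limits (\ref{eq: pullback}) for $FS$, and $LFS$ is Segal. For $P\in\MO(\XX)$, we have $\Map(LFS,P)\simeq\Map(FS,P)\simeq\Map(S,RP)$. Finally, $L$ preserves colimits and fixes $S(\G')$ and $S(\lp)$. The last statement is the case where $\mathsf C$ is a point and $L=t_n$.
\end{proof}

Theorem \ref{intro: monad} is obtained by taking $\G$ to be a stick or a corolla.

\begin{ex}
In sets, $S(\lp)=S_\S$, and $O(2)$ acts through $\tau$. So the loop summand is $S_\S/\tau$, which is Raynor's set of contracted units. In spaces, suppose that $S=S^\S$ has palette $Y\times O(1)$. Then
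\begin{equation}\label{eq: free loops}
\OO S_\nul\simeq\Map(S^1,Y)_{hS^1}.
\end{equation}
In particular, $\OO\stick_\nul\simeq BS^1$.
\end{ex}

\subsection{The monad multiplication}
A monad is \emph{cartesian} if it preserves pullbacks and the naturality squares of its unit $\eta$ and multiplication $\mu$ are pullbacks. The \emph{shape} of a point of $\OO S_X$ is its image in $\OO1_X$. This space is $\Gr X$, with an additional component $BO(2)$ when $X=\emptyset$. The fibre over a graph $\G$ is $S(\G)$, and the fibre over the additional component is $S(\lp)$.

\begin{thm}\label{thm: cartesian}
The monad $\OO_n$ is cartesian if and only if $n\geq2$. In this case it preserves all weakly contractible limits.
\end{thm}
\begin{proof}
Suppose first that $n=\infty$. The fibres of $\OO S_X\to\OO1_X$ preserve limits in $S$, and $\Spc/\OO1_X\to\Spc$ preserves weakly contractible limits. Hence so does $\OO$. The unit is the inclusion of the part whose shape is a corolla, so it is cartesian.

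For $\mu$, it is enough to consider the squares for $S\to1$, and there is nothing to check on palettes. Since $FS$ is Segal,
\[
\OO\OO S_X\simeq\colim_{\G\in\Gr X}FS(\G),
\]
with the further summand $S(\lp)_{hO(2)}$ when $X=\emptyset$. Because $\mu\circ\OO\eta\simeq id$, this further summand is mapped identically to the loop summand of $\OO S_\nul$. On the displayed colimit, $\mu$ is the counit of $j_!\dashv j^*$. So it is induced by the maps $FS(\G)\to FS(\C_X)$ of the active morphisms $\C_X\act\G$.

It remains to show that these maps are equivalences on fibres over $F1(\G)\to F1(\C_X)$. On $KS(\G)$, the fibre over $\G\act\G'$ is $S(\G')$, and it is mapped identically to the fibre over $\C_X\act\G\act\G'$. On $\Lambda S(\W)$, the map is the inclusion of the fibre of $S(\lp)_{hO(2)}\to BO(2)$, by Proposition \ref{prop: loop}. So $\OO$ is cartesian.

The space $\OO1_X$ is a $2$-type. So, for $n\geq2$, $\OO$ preserves $n$-truncated graphical species. Then $\OO_n$ is the restriction of $\OO$, and has the same properties.

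For $n=0$, we have $\stick\times\stick\cong\stick\amalg\stick$. The set $\OO_0(\stick\times\stick)_\nul$ has two elements, while $\OO_0\stick_\nul$ has one. So $\OO_0$ does not preserve the pullback $\stick\times_1\stick$.

For $n=1$, apply (\ref{eq: free loops}) to $\lp$, for which $Y=S^1$, and to $\lp\times\lp$, for which $Y$ is a union of two tori. The component of $\OO_1\lp_\nul$ on the loops of degree one is contractible. So its pullback with itself over the $1$-type $\OO_11_\nul$ is discrete. The corresponding part of $\OO_1(\lp\times\lp)_\nul$ is non-empty and consists of components of primitive loops in a torus. Each of these is equivalent to $(S^1\times S^1)/S^1\simeq S^1$. So $\OO_1$ does not preserve the pullback $\lp\times_1\lp$.
\end{proof}

Define subfunctors $\TT$ and $\DD$ of $\OO_n$ that preserve palettes, as follows. Let $\TT S_X$ consist of the components whose shape has at least one vertex. Let $\DD S_X$ consist of those whose shape is a corolla, a stick or the loop. For $n=0$, these are the functors of \cite{Ray21}.

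\begin{prop}\label{prop: DT}
The functors $\TT$ and $\DD$ are submonads of $\OO_n$, and the composite $\DD\TT\to\OO_n\OO_n\xrightarrow{\mu}\OO_n$ is an equivalence.
\end{prop}
\begin{proof}
Both subfunctors are unions of components and contain the unit. By the proof of Theorem \ref{thm: cartesian}, $\mu$ acts on shapes by substitution, where a wheel of sticks is sent to the loop. Both classes of shapes are closed under this operation, so $\TT$ and $\DD$ are submonads.

Now $\DD\TT S_X$ is the coproduct of $\TT S_X$ with the stick and loop summands for the palette $S_\S$. By the two unit laws, $\mu$ maps these identically to the corresponding summands of $\OO_nS_X$.
\end{proof}

For $n=0$, such a decomposition is equivalent to a distributive law \cite{Bec69}.

\subsection{Arities}
Let $\Ar_n\subset\GS_n$ be the full subcategory on the graphs and $t_n\lp$. It is dense because it contains $\BB$.

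\begin{thm}\label{thm: arities}
The category $\Ar_n$ provides arities for $\OO_n$. If $\Ar$ contains the corollas and provides arities for $\OO_n$, then every object of $\Ar_n$ is a retract of an object of $\Ar$. In particular, the graphs provide arities if and only if $n=0$.
\end{thm}
\begin{proof}
The functors $\GS_n\to\Spc_n$ that are left Kan extended from $\Ar_n$ are closed under colimits, and include $\Map(A,-)$ for each $A\in\Ar_n$. For a graph $\G$, Theorem \ref{thm: monad} expresses $\Map(\G,\OO_nS)\simeq F_nS(\G)$ as a colimit of such functors of $S$. Since $\OO_n$ preserves palettes, $\Map(t_n\lp,\OO_nS)\simeq\Map(t_n\lp,S)$. This proves the first statement.

Let $\HH\in\Ar_n$ have boundary $X$, where $X=\emptyset$ for the loop. Consider the point of $\OO_n\HH_X$ of shape $\HH$ that is given by the identity. If $\Ar$ provides arities, then the component of this point is in the image of $\OO_nA_X$ for some $f\colon A\to\HH$ with $A\in\Ar$. As $\OO_nf$ preserves shapes, a preimage is represented by a map $g\colon\HH\to A$. The composite $fg$ lies in the orbit of the identity under the symmetry group of the shape, so it is an equivalence. Hence $\HH$ is a retract of $A$.

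Finally, $t_0\lp$ is a graph. For $n\geq1$, $t_n\lp=\lp$ is not discrete, so it is not a retract of a graph.
\end{proof}

\begin{rmk}\label{rmk: discrepancy}
At the end of \cite[Section~8.3]{Ray21}, it is argued that $\DD\TT$ does not have arities in graphs, by exhibiting a disconnected category of factorisations of the contracted unit $\C_\nul\to\DD\TT\stick$. The factorisations used there end with a morphism $A\to\DD\stick$. The criterion of \cite[Proposition~2.5]{BMW12} requires a morphism $A\to\stick$ of $\GS$. This forces the graph $A$ to be a stick, and the resulting factorisations are all isomorphic. The main theorems of \cite{Ray21} are not affected.
\end{rmk}

\section{A nerve theorem for modular $\infty$-operads}\label{sec: nerve}

It remains to identify the categories $\Xi_n$, and to show that their categorical dimension cannot be lowered.

\subsection{The category $\Xi_\infty$}

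\begin{thm}\label{thm: nerve}
For $0\leq n\leq\infty$, the nerve $\MO_n\to\Fun(\Xi_n^\op,\Spc_n)$ is fully faithful, with essential image the Segal presheaves. Moreover, $\Xi_n(\G,\HH)\simeq t_n\Xi_\infty(\G,\HH)$, and:
\begin{enumerate}[\upshape(i)]
\item if $\G\not\cong\C_\nul$, then $\Xi_\infty(\G,\HH)$ is the set $\Xi(\G,\HH)$;
\item for all $\HH$,
\[
\Xi_\infty(\C_\nul,\HH)\simeq\coprod_{[\G\to\HH]}B\Deck(\G/\HH)\ \amalg\coprod_{\widetilde E(\HH)}BS^1,
\]
where $\G\to\HH$ runs over the isomorphism classes of coverings by closed graphs;
\item if $\HH\not\cong\C_\nul$, then $\Xi_\infty(\C_\nul,\HH)\simeq|\Ucl/\HH|$, naturally in $\HH$, where the comma category is formed using $\Ucl\to\Xi$.
\end{enumerate}
For every $\infty$-category $\XX$, the functor $u^*$ is an equivalence from Segal presheaves $\Xi_\infty^\op\to\XX$ to $\MO(\XX)$.
\end{thm}
\begin{proof}
The first statement is Lemma \ref{lem: formal nerve}. By Theorem \ref{thm: monad},
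\[
\Xi_n(\G,\HH)\simeq F_n\HH(\G)\simeq t_nF\HH(\G)\simeq t_n\Xi_\infty(\G,\HH).
\]

The colimit of $\Map(\G,\HH)$ over $\G\in\Gr X$ is the groupoid of graphs with boundary $X$ and an \'etale morphism to $\HH$. An automorphism over $\HH$ that fixes an edge also fixes all half-edges at the adjacent vertices. By connectedness, it is the identity. So $F\HH_X$ is discrete for $X\neq\emptyset$, and so is $F\HH_\S=E(\HH)$. By the Segal condition, $F\HH(\G)$ is discrete for all $\G\not\cong\C_\nul$. It therefore agrees with its $0$-truncation $\Xi(\G,\HH)$, which proves (i).

For $X=\emptyset$, the same groupoid consists of the coverings of $\HH$ by closed graphs, with their deck transformations. Since $E(\HH)$ is discrete, $\HH(\lp)\simeq E(\HH)$, and $O(2)$ acts through the free involution $\tau$. Each orbit has stabiliser $SO(2)$, which gives (ii).

If $\HH\not\cong\C_\nul$, then $\HH_\nul=\emptyset$. By Proposition \ref{prop: free}, the natural map $\Tr F\HH\to F\HH_\nul$ is an equivalence. By (i), $\Tr F\HH=\colim_{\G\in\Ucl^\op}\Xi(\G,\HH)\simeq|\Ucl/\HH|$. This is (iii).

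The last statement holds for $\XX=\Spc$, and hence for presheaf $\infty$-categories. In general, embed $\XX$ in presheaves, enlarging the universe if necessary. The Yoneda embedding preserves and reflects limits. Since $u$ is essentially surjective, $Q$ takes values in $\XX$ if and only if $u^*Q$ does.
\end{proof}

No other graph maps to $\C_\nul$ in $\Xi_\infty$, and $\C_\nul$ has a contractible space of endomorphisms. So (i) and (iii) describe composition as well as mapping spaces. They present $\Xi_\infty$ as the simplicial category obtained from $\Xi$ by replacing each set $\Xi(\C_\nul,\HH)$, for $\HH\not\cong\C_\nul$, with the nerve of $\Ucl/\HH$.

\begin{ex}\label{ex: wheel}
The closed coverings of $\W^1$ are the wheels $\W^m$, and their deck groups are cyclic. So
\[
\Xi_\infty(\C_\nul,\W^1)\simeq BS^1\amalg\coprod_{m\geq1}B(\mathbb Z/m).
\]
\end{ex}

\subsection{Dense subcategories}

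\begin{thm}\label{thm: optimal}
Let $1\leq n\leq\infty$, and let $\mathsf D\subset\MO_n$ be a dense full subcategory. Then some mapping space of $\mathsf D$ has non-trivial $\pi_{\min(n,2)}$ at some base point.
\end{thm}
\begin{proof}
The functors $\Map(A,-)$, for $A\in\mathsf D$, jointly detect equivalences. Apply this to the morphism from the empty modular operad to the colourless one with $K_\nul=*$. It follows that $\mathsf D$ contains a colourless object $K$ with $K_\nul\neq\emptyset$. By Example \ref{ex: colourless}, $A_\nul$ is a retract of $\Map(K,A)$ for every $A$. So it is enough to find $A\in\mathsf D$ for which $A_\nul$ has non-trivial $\pi_{\min(n,2)}$.

\medskip
\noindent\textsc{Case 1:} $n\geq2$.
Let $P=F_n\stick$, so $P_\nul\simeq BS^1$. The inclusion in $P$ of its colourless part is not an equivalence, and colourless objects do not detect this. So some $A\in\mathsf D$ has a colour and admits a morphism to $P$. The colour defines a morphism $P\to A$. The composite $P\to A\to P$ lies in $\Map(P,P)\simeq\{id,\tau\}$, so it is invertible. Therefore $BS^1$ is a retract of $A_\nul$.

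\medskip
\noindent\textsc{Case 2:} $n=1$.
Suppose that $A_\nul$ is discrete for all $A\in\mathsf D$. Let $P=F_1\W^1$. By Example \ref{ex: wheel}, $P_\nul\simeq\{o\}\amalg Y$, where $Y=\coprod_mB(\mathbb Z/m)$.

Let $f\colon A\to P$ be a morphism with $A\in\mathsf D$. I claim that $\Tr A\to A_\nul\to P_\nul$ misses $Y$. Otherwise, there is a morphism $a\colon F_1\G\to A$, with $\G\in\Ucl$, such that $fa\in P(\G)$ maps into $Y$. By Proposition \ref{prop: free}, $fa$ is a composite $\G\act\W^m\to\W^1$ of an active morphism and a covering. In particular, $\G$ is a wheel. Its connected double covering $\widetilde\G\to\G$ has a non-trivial deck transformation $\sigma$, which defines a loop in $|\Ucl/\G|$.

The composite $\widetilde\G\to\G\to\W^1$ factors as $\widetilde\G\act\W^{2m}\to\W^1$, and the first morphism intertwines $\sigma$ with the half-turn of $\W^{2m}$. By Theorem \ref{thm: nerve}(iii), $fa$ therefore sends the loop $\sigma$ to the element of order two in $\pi_1B(\mathbb Z/2m)$. But $fa$ factors through the discrete space $A_\nul$ in arity $\nul$. This contradiction proves the claim.

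Let $Q$ be obtained from the terminal modular operad by adding one element in arity $\nul$. For any $A$, the space $\Map(A,Q)$ is the set of subsets of $\pi_0A_\nul$ that miss the image of $\Tr A$. By the claim, $f\mapsto f^{-1}(Y)$ defines a natural transformation $\Map(-,P)\to\Map(-,Q)$ on $\mathsf D$. By density, it comes from a morphism $P\to Q$. Since $\Tr P\to P_\nul$ is surjective on components, the only such morphism is given by the empty subset. But a constant map $K_\nul\to Y$ is sent to a non-empty subset. This is a contradiction.
\end{proof}

\begin{rmk}
In \cite[Section~8.4]{Ray21}, weak modular operads are defined as Segal presheaves of spaces on $\Xi$, and a comparison with Segal presheaves on $\U$ is anticipated. Theorem \ref{thm: nerve} gives such a comparison once $\Xi$ is replaced by $\Xi_\infty$. The replacement is necessary. The representable presheaves on $\Xi$ are Segal, so they form a dense full subcategory with discrete mapping spaces. By Theorem \ref{thm: optimal}, no $\infty$-category with such a subcategory is equivalent to $\MO_\infty$.
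\end{rmk}

\end{document}
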